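\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\p}{\partial}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\OT}{{\operatorname{OT}}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Mflat}{M'_{\mathrm{flat}}}
\newcommand{\Mconv}{M'_{\mathrm{convex}}}
\newcommand{\defin}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\title[Cobordisms from a Truncated Symplectization]{Non-Exact Symplectic
Cobordisms from a Truncated Symplectization}
\author{Claude}
\date{Autonomous unpublished manuscript}

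\begin{document}

\begin{abstract}
We give a short proof of Wendl's theorem that closed contact $3$-manifolds
with planar torsion are symplectically cobordant to overtwisted ones. The
proof includes the version for weak cobordisms and the underlying theorems on
attaching the handles $\Sigma\times\DD$ and $\Sigma\times[-1,1]\times S^1$.
Both kinds of handle come from one inequality, which cuts out of the
symplectization a region whose ends are already symplectic products. A single
surgery then produces a surface that violates Eliashberg's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A symplectic cobordism carries fillings of its lower end to fillings of its
upper end, so a cobordism to an overtwisted manifold explains geometrically why
a contact manifold cannot be filled. Gay \cite{Gay} found such cobordisms for
manifolds with Giroux torsion at least two. Wendl \cite{Wcob} found them for
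all manifolds with planar torsion, by generalizing the handles of Eliashberg
\cite{Ecap} and Gay--Stipsicz \cite{GS}. His handles have symplectic cores and
are attached along the binding circles and interface tori of a blown up summed
open book.

The purpose of this article is to give a simpler proof of Wendl's theorem. The
idea fits in a few lines. Near a binding circle or interface torus, a
supporting contact form can be written as $\lambda=f\,d\theta+Kh\,d\phi$, where
$K$ is a constant, $f>0$, and $|h|$ grows from $0$ to $1$. In the
symplectization, the functions $x=tf$ and $u=th$ are coordinates, and
\[
d(t\lambda)=dx\wedge d\theta+K\,du\wedge d\phi .
\]
The region $|u|\le1$ therefore ends in the product of a half-cylinder with a
disk or an annulus. To attach a handle, we replace the half-cylinder by a
compact surface with an area form.

The results are stated in \S\ref{sec:results} and \S\ref{sec:handles}. In
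\S\ref{sec:discussion} we compare the argument with earlier ones and say which
of its ideas are borrowed. All proofs are in \S\ref{sec:details}, and they use
no result of \cite{Wcob}.

\subsection{Background and results}
\label{sec:results}

Contact structures are positive and co-oriented. A $2$-form $\Omega$
\defin{dominates} $\xi=\ker\lambda$ if $\Omega|_\xi>0$, that is, if
$\lambda\wedge\Omega>0$. A compact symplectic $4$-manifold $(W,\omega)$ with
$\p W=M_+\sqcup(-M_-)$ is a \defin{weak cobordism} from $(M_-,\xi_-)$ to
$(M_+,\xi_+)$ if $\omega$ dominates both contact structures. It is
\defin{convex} at $M_+$, or \defin{concave} at $M_-$, if near that boundary
$\omega$ has a primitive which restricts to a contact form for $\xi_\pm$. It is
a \defin{strong cobordism} if both conditions hold. Planar torsion is recalled
in Definition~\ref{defn:torsion}.

\begin{thm}[{\cite[Theorem~1]{Wcob}}]
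\label{thm:strong}
If a closed contact $3$-manifold has planar torsion, then there is a strong
symplectic cobordism from it to a connected overtwisted contact manifold.
\end{thm}

The cobordism is not exact in general. Theorem~\ref{thm:strong} is the case
$\Omega=d\lambda$ of the next result, which is \cite[Theorem~2]{Wcob} with the
additional conclusion that the upper end is convex.

\begin{thm}
\label{thm:weak}
Let $(M,\xi)$ be a closed contact $3$-manifold and $\Omega$ a closed $2$-form
dominating $\xi$, and assume that $(M,\xi)$ has $\Omega$-separating planar
torsion. Then there is a weak cobordism $(W,\omega)$ from $(M,\xi)$ to a
connected overtwisted contact manifold $(M_\OT,\xi_\OT)$ which satisfies
$\omega|_{TM}=\Omega$ and is convex at $M_\OT$.
\end{thm}

\subsection{The theorem on handle attaching}
\label{sec:handles}

Let $(M,\xi)$ be closed, and let $M_0\subset M$ be a compact domain on which
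$\xi$ is supported by a blown up summed open book $\bpi$ (see
\S\ref{sec:review}). Each binding circle has a collar $S^1\times\DD$ and each
interface torus has a collar $S^1\times\AA$, where $\AA=[-1,1]\times S^1$. In
both cases the first factor is parallel to the boundaries of the pages.

Choose a union $Z_0$ of binding circles and oriented interface tori, and let
$N_0$ be the union of their collars. Choose a compact oriented surface $\Sigma$
without closed components, and match its boundary circles bijectively with the
components of $Z_0$. We require each component of $\Sigma$ to be matched only
with circles or only with tori, and over that component we write $F=\DD$ or
$F=\AA$ accordingly. Then $N_0=\p\Sigma\times F$, and attaching a handle along
$\{1\}\times N_0$ gives
\begin{equation}
\label{eqn:W}
W=([0,1]\times M)\cup_{N_0}(-\Sigma\times F),\qquad \p W=M'\sqcup(-M).
\end{equation}
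A \defin{co-core} is a surface $\{p\}\times F$ with $p\in\Int\Sigma$. The
\defin{core} is $(([0,1]\times\p\Sigma)\cup-\Sigma)\times\{z\}$, where $z$ is
the center of $\DD$ or the point $(0,0)\in\AA$.

The surgery turns $M_0$ into a domain $M_0'\subset M'$ with a blown up summed
open book $\bpi'$, whose pages are the old ones with copies of $-\Sigma$ glued
in along $Z_0$. The closed pages of $\bpi'$ fill up a union $\Mflat$ of
components of $M'$. We write $\Mconv=M'\setminus\Mflat$.

\begin{thm}[{\cite[Theorems~5 and~6]{Wcob}}]
\label{thm:handles}
Let $\Omega$ be a closed $2$-form on $M$ dominating $\xi$. For each component
of $\Sigma$ that is matched with tori $T_1,\dots,T_n$, assume that
\begin{equation}
\label{eqn:periods}
\int_{T_1}\Omega+\dots+\int_{T_n}\Omega=0 .
\end{equation}
Then $W$ has a symplectic form $\omega$ with $\omega|_{TM}=\Omega$ which is
positive on the core, the co-cores and the pages of $\bpi'$. Moreover, $\omega$
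dominates a contact structure $\xi'$ on $\Mconv$ which is supported by $\bpi'$
in $M_0'$ and equals $\xi$ outside $M_0'$.
\end{thm}

\begin{remark}
In \cite{Wcob} one is given a symplectic form $\omega_1$ on $[0,1]\times M$, to
be deformed away from $\{0\}\times M$ and then extended. That formulation
follows by taking for $\Omega$ the restriction of $\omega_1$ to $\{0\}\times M$.
Indeed, by (F2) below we may assume $\omega=\omega_1$ near $\{0\}\times M$. Two
symplectic forms on $[0,1]\times M$ that agree near $\{0\}\times M$ are joined
by a path of such forms: pull both back by an isotopy of embeddings that
compresses $[0,1]\times M$ into the region where they agree.
\end{remark}

\section{Discussion and examples}
\label{sec:discussion}

\subsection{Relation to earlier constructions}

In \cite{Wcob}, a hole is dug in a trivial cobordism, coordinates near its wall
are obtained from a locally Hamiltonian flow, and the symplectic form is
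interpolated to a split one before it is extended. Non-exact boundary data need
a separate deformation argument. The order of the planar torsion is then lowered
by induction until it is zero, a case known from \cite{Whier} to be
overtwisted. Finally, the upper end is surgered to a rational homology sphere
and the symplectic form is deformed once more. The handles were later
generalized to spine removal by Lisi, Van Horn-Morris and Wendl \cite{LVW},
using a symplectic model for the collar of a spinal open book. A relative in
all dimensions is the blow-down of Giroux domains in \cite{MNW}.

The closest precedent for our cobordism is due to D\"orner, Geiges and Zehmisch
\cite[\S4]{DGZ}; see also \cite{Klukas}. They cap off the entire binding of an
ordinary open book, going from a concave boundary to a symplectic fibration,
and their gluing map is essentially our change of variables $(x,u)$. For tori,
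$(x,u)$ is a moment map up to scale, and moment map pictures are the method of
\cite{Gay}. Dividing a contact form by a function that vanishes on the binding,
as our upper boundary does, is familiar from Giroux's ideal Liouville domains
\cite{Giroux}. Lemma~\ref{lemma:TW} is the construction of
Thurston--Winkelnkemper \cite{TW}, and Lemma~\ref{lemma:scale} is the scaling
trick of \cite[\S2]{Ecap}. The use of Legendrian surgery to reach a convex
boundary goes back to \cite{Etnyre}, and in this setting it is credited in
\cite{Wcob} to Gay.

The simplifications made here are the following.
\begin{enumerate}
\item One subset of the symplectization handles circles and tori together. No
flow is integrated and no symplectic form is interpolated.
\item The contact forms at the two ends are given by the same formula with the
same constant, so domination is a one-line computation.
\item Lemma~\ref{lemma:scale}, used twice, replaces both deformation arguments
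and the passage to homology spheres.
\item A single surgery replaces the induction, and an Euler number shows
directly that the result is overtwisted.
\end{enumerate}
We do not revisit the cohomological refinements or the holomorphic foliations
of \cite{Wcob}, which the theorems above do not need.

\subsection{Two examples}

Our surgery caps off all but one boundary circle of a planar page. Two small
examples show what has to be watched.

Suppose that a piece $P$ with annular pages has one binding circle and is glued
along a torus to a piece $Q$ with disk pages. Capping off the binding of $P$
gives the tight $S^1\times S^2$, which is of no use. The remedy is to regard
$Q$ as the planar piece instead. This exchange is the only case distinction in
the proof of Theorem~\ref{thm:weak}.

Suppose next that $P$ has annular pages and lies between two pieces whose pages
are once-punctured tori. Surgery along one of the two interface tori yields an
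overtwisted component together with a torus bundle. As in \cite{Wcob},
components with closed pages are capped off by a theorem of Eliashberg, quoted
as (F3) below.

\section{The details}
\label{sec:details}

After collecting definitions and standard facts in \S\ref{sec:review}, we fix a
contact form in \S\ref{sec:model}. Theorem~\ref{thm:handles} is proved in
\S\ref{sec:cobordism} and \S\ref{sec:Omega}. We give a criterion for
overtwistedness in \S\ref{sec:OT} and prove Theorems~\ref{thm:strong}
and~\ref{thm:weak} in \S\ref{sec:proofs}.

\subsection{Review of definitions and standard facts}
\label{sec:review}

The definitions are those of \cite{Whier,Wcob}. Write $S^1=\RR/\ZZ$. A
\defin{blown up summed open book} on a compact oriented $3$-manifold $M_0$
consists of a link $B$ (the \defin{binding}), a union of tori $\iI$ (the
\defin{interface}), disjoint from each other and from $\p M_0$, and a fibration
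$\pi:M_0\setminus(B\cup\iI)\to S^1$ with the following normal form. Each
component of $Z:=B\cup\iI\cup\p M_0$ is the set $\{y=0\}$ in a collar with
positively oriented coordinates $(\theta,y,\phi)$, and
\[
\pi=\phi\ \text{ for } y>0,\qquad \pi=-\phi\ \text{ for } y<0 .
\]
The collar is $S^1\times\DD$ for a binding circle, $S^1\times\AA$ for an
interface torus, and $S^1\times[0,1]\times S^1$ for a boundary torus. On $\DD$,
the function $y$ is the \emph{square} of the radius and $\phi$ is the angle.
Thus $y\,d\phi$ is smooth and $dy\wedge d\phi$ is an area form in all three
cases. We take the collars disjoint, with coordinates extending slightly beyond
$|y|=1$, and call their union $N$. An interface torus is oriented by
$d\theta\wedge d\phi$; either orientation can be obtained by changing the signs
of $y$ and $\phi$.

The \defin{pages} are the components of the fibers, co-oriented by $d\pi$.
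Their boundaries are $\theta$-circles, oriented by $\p_\theta$. A \defin{Giroux
form} is a contact form $\lambda$ such that $d\lambda$ is positive on the
interiors of the pages, the Reeb field is positively tangent to their
boundaries, and the characteristic foliation of $\iI\cup\p M_0$ has closed
leaves homologous to the $\phi$-circles. Its kernel is \defin{supported} by the
open book. The closures of the components of $M_0\setminus\iI$ are the
irreducible subdomains, which we call \defin{pieces}. Each carries one
$S^1$-family of pages.

\begin{defn}
\label{defn:torsion}
The open book is \defin{symmetric} if it has no binding or boundary, consists
of two pieces with diffeomorphic pages, and has every interface torus between
these two pieces. A closed contact manifold $(M,\xi)$ has \defin{planar torsion}
if $\xi$ is supported on a connected domain $M_0\subset M$ by a non-symmetric
blown up summed open book, with a piece $P\subset\Int M_0$ that has pages of
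genus zero and shares an interface torus with another piece. The planar torsion
is \defin{$\Omega$-separating} if $\int_T\Omega=0$ for every interface torus
$T\subset P$.
\end{defn}

We quote five standard results.

\begin{enumerate}
\item[(F1)] If no page is closed, any two supported contact structures are
related by an isotopy of $M_0$ (\cite[\S2]{Whier}; see also
\cite[\S1.1]{LVW}).
\item[(F2)] Near a boundary component, a symplectic form is determined by its
restriction to that component, up to a diffeomorphism fixing the component.
Hence symplectic manifolds can be glued along oppositely oriented boundary
components carrying the same $2$-form \cite[\S3]{Ecap}.
\item[(F3)] A closed oriented $3$-manifold fibered over $S^1$, with a closed
$2$-form that is nondegenerate on the fibers, bounds a compact symplectic
manifold inducing this orientation and this $2$-form \cite[\S3]{Ecap}.
\item[(F4)] The form $d(t\lambda)$ on $[0,1]\times M$ extends symplectically
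over $1$-handles and $2$-handles attached to $\{1\}\times M$ along pairs of
points and Legendrian knots. The new boundary is convex, and its contact
structure is unchanged outside small neighborhoods of the attaching spheres
\cite{Weinstein}.
\item[(F5)] Let $G\ne S^2$ be a compact connected oriented surface in a tight
contact $3$-manifold, with empty or positively transverse boundary. Let $e(G)$
be the Euler number of $\xi|_G$ relative to the line field $\xi\cap TG$ along
$\p G$. Then $e(G)\ge\chi(G)$ \cite{E92}. For $\p G\ne\emptyset$ this is the
Bennequin--Eliashberg inequality for links, since $-e(G)$ is the self-linking
number; see also \cite[Theorem~4.3]{IK}.
\end{enumerate}

\subsection{A model Giroux form}
\label{sec:model}

Put $f(y)=2-y^2$, and fix a smooth odd nondecreasing function $h$ with $h(y)=y$
near $0$ and $h(y)=1$ near $1$. Then
\begin{equation}
\label{eqn:star}
fh'-f'h=fh'+2yh>0\qquad\text{on }[-1,1].
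\end{equation}
Let $\nu$ be the smooth $1$-form on $M_0$ that equals $h(y)\,d\phi$ on $N$ and
$d\pi$ elsewhere.

\begin{lemma}
\label{lemma:TW}
If no page is closed, there is a $1$-form $\alpha$ on $M_0$ that equals
$f(y)\,d\theta$ near $N$ and has $d\alpha>0$ on the interiors of the pages. For
all large $K$, the form $\lambda=\alpha+K\nu$ is a Giroux form.
\end{lemma}

\begin{proof}
On the collars, $d(f\,d\theta)=2y\,d\theta\wedge dy$ is positive on the
interiors of the pages. Let $S$ be a fiber of $\pi$ in $M_0\setminus\Int N$.
The integral of $f\,d\theta$ over each circle of $\p S$ is $1$. Choose an area
form on $S$ that equals $d(f\,d\theta)$ near $\p S$ and gives each component an
area equal to its number of boundary circles. By the relative de Rham theorem,
it has a primitive that equals $f\,d\theta$ near $\p S$. Spread such primitives
over nearby fibers by local trivializations that preserve $\theta$ and $y$ near
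$\p N$, and combine them using a partition of unity on $S^1$. This gives
$\alpha$.

Since $d\nu$ vanishes on the pages, $d\lambda$ is positive on their interiors.
We have
\[
\lambda\wedge d\lambda=
\begin{cases}
K(fh'-f'h)\,d\theta\wedge dy\wedge d\phi&\text{on }N,\\
\alpha\wedge d\alpha+K\,d\pi\wedge d\alpha&\text{on }M_0\setminus\Int N,
\end{cases}
\]
which is positive for large $K$. Along $Z$ we have $\lambda=2\,d\theta$ and
$d\lambda=K\,dy\wedge d\phi$, which gives the remaining conditions.
\end{proof}

\subsection{The cobordism}
\label{sec:cobordism}

We now take up the setting of Theorem~\ref{thm:handles}. Choose $\alpha$ as in
Lemma~\ref{lemma:TW}, and let $N_1=N\setminus N_0$ be the union of the collars
that survive the surgery. The constant $K$ will not enter until Step~3.

\smallskip
\emph{Step 1: the manifold.}
Let $g:M\to[0,1]$ equal $|h(y)|$ on $N_0$ and $1$ elsewhere. It is smooth and
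positive away from $Z_0$. Define
\[
U=\{(t,m)\in[0,\infty)\times M\ :\ t\,g(m)\le1\}.
\]
Over $N_0$, put
\[
x=t\,f(y),\qquad u=t\,h(y).
\]
By \eqref{eqn:star}, $h/f$ is a diffeomorphism of $[-1,1]$ that fixes $0$. Hence
$(x,\theta,u,\phi)$ are coordinates on $(0,\infty)\times N_0$, and they identify
it with the cone $\{x>0,\ |u|\le x\}$. Over a binding circle we have $u\ge0$,
and $(u,\phi)$ are again the squared radius and angle of a point in the plane.
The identification is smooth along the binding, because near $y=0$ it multiplies
the $\DD$-coordinate by $\sqrt t$.

In these coordinates $U$ is given by $|u|\le1$ (Figure~\ref{fig:strip}). So $U$
is the union of a compact set and the end
\[
E=U\cap\{x>1\}=(1,\infty)\times\p\Sigma\times F,
\qquad \theta\in\p\Sigma,\quad (u,\phi)\in F .
\]
Remove $\{x>2\}$ from $E$ and glue in $-\Sigma\times F$ instead, using
$(x,\theta)\in[2,3)\times\p\Sigma$ as collar coordinates on $\Sigma$. The result
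is a compact smooth manifold $W$ without corners. It is the cobordism
\eqref{eqn:W}. Indeed, what remains of $U$ is the region under the graph of a
positive function on $M$, namely $\min(1/g,2/f)$ over $N_0$ and $1$ elsewhere,
and the face $\{x=2\}$ lies over a smaller collar of $Z_0$ with the same
coordinates $\theta$ and $\phi$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.3]
\fill[black!10] (0,0)--(1,1)--(2,1)--(2,-1)--(1,-1)--cycle;
\fill[black!25] (2,-1) rectangle (3.8,1);
\draw (1.4,1.4)--(0,0)--(1.4,-1.4);
\draw[very thick] (1,1)--(3.8,1);
\draw[very thick] (1,-1)--(3.8,-1);
\draw[dashed] (2,-1)--(2,1);
\node at (2.9,0) {$-\Sigma\times F$};
\node[above] at (2.9,1) {$u=1$};
\node[below] at (2.9,-1) {$u=-1$};
\node[left] at (2,0) {$x=2$};
\node[left] at (0,0) {$t=0$};
\end{tikzpicture}
\caption{\label{fig:strip}The cobordism over the collar of an interface torus.
The thick lines belong to $M'$. For a binding circle, keep only the half
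$u\ge0$.}
\end{center}
\end{figure}

\smallskip
\emph{Step 2: the upper boundary.}
Let $\widehat\Sigma=([1,2]\times\p\Sigma)\cup-\Sigma$, and choose an area form
$a$ on it that equals $dx\wedge d\theta$ wherever $x$ is defined. The upper
boundary of $W$ is
\[
M'=(\{1\}\times(M\setminus\Int N_0))\cup(\widehat\Sigma\times\p F).
\]
On the second part $u=\pm1$, and $\pi$ extends over it as $\pi'=\pm\phi$. This
defines $\bpi'$, whose collars are $N_1$. Define a $2$-form $\sigma$ on
$M_0'\setminus\Int N_1$ by
\[
\sigma=d\alpha\ \text{ on }M_0\setminus\Int N,\qquad
\sigma=a\ \text{ on }\widehat\Sigma\times\p F .
\]
Near $\p N_0$ we have $t=1$ on $M'$, so $x=f(y)$ and
$d\alpha=dx\wedge d\theta$ there. Thus $\sigma$ is smooth and positive on the
pages, that is, $d\pi'\wedge\sigma>0$.

\smallskip
\emph{Step 3: the forms.}
Apply Lemma~\ref{lemma:TW} to $\bpi'$ on $M_0'\setminus\Mflat$ to get forms
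$\alpha'$ and $\nu'$. Fix $K$ so large that
\[
\lambda=\alpha+K\nu\qquad\text{and}\qquad\lambda'=\alpha'+K\nu'
\]
are both Giroux forms and
\begin{equation}
\label{eqn:dominate}
\lambda'\wedge\sigma=\alpha'\wedge\sigma+K\,d\pi'\wedge\sigma>0
\end{equation}
on the compact set $M_0'\setminus(\Mflat\cup\Int N_1)$.

By (F1) we may move $\bpi$ by an isotopy so that $\xi|_{M_0}=\ker\lambda$. This
affects neither \eqref{eqn:periods} nor the diffeomorphism type of $W$ relative
to $M$. Extend $\lambda$ to a contact form for $\xi$ on $M$. We have
$\lambda'=\lambda$ on $N_1$, which includes the collars of $\p M_0$. So
$\lambda'$ extends by $\lambda$ to a contact form on $\Mconv$, and we put
$\xi'=\ker\lambda'$.

On $E$ we have $t\lambda=x\,d\theta+Ku\,d\phi$. Hence
\[
\omega_0=
\begin{cases}
d(t\lambda)&\text{on }U\cap W,\\
a+K\,du\wedge d\phi&\text{on }-\Sigma\times F
\end{cases}
\]
is a smooth closed $2$-form on $W$. Away from $\{0\}\times M$ it is symplectic.
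It is positive on the co-cores, and on the core, where it restricts to
$dx\wedge d\theta$ and $a$. Its restriction to $M'$ equals $\sigma$ on
$M_0'\setminus\Int N_1$ and equals $d\lambda=d\lambda'$ elsewhere. Therefore
$\omega_0$ is positive on the pages of $\bpi'$, and by \eqref{eqn:dominate} it
dominates $\xi'$.

\subsection{Prescribing the form at the lower boundary}
\label{sec:Omega}

\begin{lemma}
\label{lemma:scale}
Let $X$ be a compact $4$-manifold with a boundary collar $[0,\frac12]\times M$,
and let $\omega_0$ and $\widetilde\Omega$ be closed $2$-forms on $X$, with
$\omega_0$ symplectic away from the boundary component $\{0\}\times M$. Suppose
that on the collar $\omega_0=d(t\lambda)$ and $\widetilde\Omega=\Omega$, where
$\lambda$ is a contact form on $M$ and $\Omega$ is a $2$-form on $M$ dominating
$\ker\lambda$. Then for all large $C$, the form
$\omega=C\omega_0+\widetilde\Omega$ is symplectic and $\omega|_{TM}=\Omega$.
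\end{lemma}

\begin{proof}
On the collar,
$\omega\wedge\omega=2C\,dt\wedge\lambda\wedge(Ct\,d\lambda+\Omega)>0$. The rest
of $X$ has compact closure, on which $\omega_0$ is symplectic and
$\omega/C\to\omega_0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
We extend $\Omega$ to a closed form on $W$. Choose a $1$-form $\eta$ on $M$ such
that $\Omega+d\eta=c_j\,d\theta\wedge d\phi$ on the $j$th component of $N$. Here
$c_j$ is the integral of $\Omega$ over the corresponding torus, and $c_j=0$ for
a binding circle. By \eqref{eqn:periods}, there is a closed $1$-form $\kappa$ on
$\Sigma$ that equals $c_j\,d\theta$ near the boundary circle matched with the
$j$th component, and vanishes on the components of $\Sigma$ for which $F=\DD$.
Let $\beta(t)$ be a cutoff function equal to $0$ for $t\le\frac12$ and to $1$
for $t\ge\frac34$. Since $t\ge1$ on $\{x=2\}$, the formula
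\[
\widetilde\Omega=
\begin{cases}
\Omega+d(\beta(t)\,\eta)&\text{on }U\cap W,\\
\kappa\wedge d\phi&\text{on }-\Sigma\times F
\end{cases}
\]
defines a smooth closed form. Let $\omega=C\omega_0+\widetilde\Omega$ be as in
Lemma~\ref{lemma:scale}.

For large $C$, strict inequalities that $\omega_0$ satisfies on compact sets
also hold for $\omega$. So $\omega$ dominates $\xi'$ and is positive on the
co-cores, on the core outside $\{t<\frac12\}$, and on the pages outside
$\Int N_1$. On the remaining parts of the core and the pages,
$\widetilde\Omega$ restricts to zero. Indeed, the former is a cylinder over a
link in $M$, and on the latter $\widetilde\Omega=c_j\,d\theta\wedge d\phi$
while $\phi$ is constant. So $\omega$ is positive there as well.
\end{proof}

\subsection{A criterion for overtwistedness}
\label{sec:OT}

\begin{lemma}
\label{lemma:OT}
Suppose that $\xi$ is supported on a domain of $M$ by a blown up summed open
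book, and that the pages on exactly one side of some interface torus $T$ are
disks. Then $\xi$ is overtwisted.
\end{lemma}

\begin{proof}
By (F1) we may assume that $\xi=\ker\lambda$ on this domain, with $\lambda$ as
in Lemma~\ref{lemma:TW}. Let $D$ and $S$ be the closures of two pages that meet
along a $\theta$-circle of $T$ from opposite sides, where $D$ is the disk. Trim
$S$ by removing the collars $\{|y|<1\}$ of its other boundary circles. Then
$G=S\cup(-D)$ is a smoothly embedded connected oriented surface with
$\chi(G)=\chi(S)+1$. It is not a sphere, because $S$ is not a disk. Its boundary
is empty or positively transverse, because $\lambda(\p_\theta)>0$ on $N$.

Define a vector field $v$ on $G$ by $\iota_v\mu=\lambda|_{TG}$, where $\mu$ is
an area form. It lies in $\xi\cap TG$ and is transverse to the $\theta$-circles
in the collars. Over the interior of a page, projection along the Reeb field is
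an orientation preserving isomorphism from the tangent bundle of the page to
$\xi$, and it fixes $v$. By the Poincar\'e--Hopf theorem, the Euler number of
$\xi$ relative to $v$ is therefore $\chi(S)$ over $S$ and $\chi(D)=1$ over $D$.
Thus
\[
e(G)=\chi(S)-1=\chi(G)-2,
\]
and by (F5), $\xi$ is not tight.
\end{proof}

\subsection{Proofs of the results from \S\ref{sec:results}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $M_0$ and $P$ be as in Definition~\ref{defn:torsion}, and let $T$ be an
interface torus between $P$ and another piece $Q$. Say that $Q$ is
\emph{absorbed} by $P$ if its pages have genus zero and all their boundary
circles lie on tori shared with $P$, and likewise with $P$ and $Q$ exchanged.

If each absorbed the other, then $P\cup Q$ would be closed and hence equal to
$M_0$. Both kinds of page would have genus zero and one boundary circle for each
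interface torus, so the open book would be symmetric. This is excluded. If $Q$
is absorbed by $P$, then $Q$ lies in $\Int M_0$, has pages of genus zero, and
has all its interface tori in $P$. In that case we exchange the names of $P$ and
$Q$. We may thus assume that $Q$ is not absorbed by $P$.

Let $Z_0$ consist of all binding circles and interface tori in $P$ other than
$T$, and let $\Sigma$ have one disk for each of them. Condition
\eqref{eqn:periods} holds because the planar torsion is $\Omega$-separating, so
Theorem~\ref{thm:handles} applies. After the surgery, the pages on the $P$ side
of $T$ are disks. Those on the $Q$ side are not, since they have positive genus
or a second boundary circle that was not capped. By Lemma~\ref{lemma:OT}, $\xi'$
is overtwisted. Cap off $\Mflat$ using (F3) and (F2). We now have a weak
cobordism from $(M,\xi)$ to $(Y,\xi')$, where $Y=\Mconv$, whose symplectic form
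restricts to $\Omega$ on $M$. Let $\Omega'$ be its restriction to $Y$.

It remains to make the upper end connected and convex. Choose a Legendrian link
in $Y$ whose components span $H_1(Y;\RR)$ and which misses some overtwisted
disk. Use (F4) to attach $2$-handles to $[0,1]\times Y$ along this link, and
$1$-handles, also missing the disk, that connect the components of $Y$. Call the
result $(X,\omega_X)$. Its upper boundary $M_\OT$ is connected, convex and
overtwisted.

Under Poincar\'e--Lefschetz duality, the restriction map
$H^2(X,M_\OT;\RR)\to H^2(Y;\RR)$ is the boundary map
$H_2(X,Y;\RR)\to H_1(Y;\RR)$, which is onto by the choice of the link. So there
is a closed $2$-form $\widetilde\Omega'$ on $X$ that vanishes near $M_\OT$ and,
after an exact correction in the collar, equals $\Omega'$ on
$[0,\frac12]\times Y$. By Lemma~\ref{lemma:scale}, the form
$C\omega_X+\widetilde\Omega'$ is symplectic for large $C$ and restricts to
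$\Omega'$ on $Y$. It equals $C\omega_X$ near $M_\OT$, so that end is convex.
Gluing $X$ on top by (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\lambda$ be a contact form for $\xi$. The form $\Omega=d\lambda$ dominates
$\xi$ and has no periods, so Theorem~\ref{thm:weak} applies. By (F2), the
resulting symplectic form is isomorphic near $M$ to $d((1+t)\lambda)$. The
cobordism is therefore concave at $M$, and hence strong.
\end{proof}

\end{document}
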